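# Asymptotics of commensurizer growth for tree lattices and arithmetic lattices

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Gamma$ be a lattice in a locally compact group $G$, and write $\Gamma^g=g^{-1}\Gamma g$. Let $c_n$ be the number of cosets $N_G(\Gamma)g$ with $[\Gamma:\Gamma\cap\Gamma^g]=n$. Let $s_n$ be the number of subgroups of index $n$ in $\Gamma$. A subscript $\le n$ denotes a partial sum.

### Previous results

Avni, Lim and Nevo [ALN] introduced the commensurizer growth $c_{\le n}$ and proved two main theorems.

* For a uniform lattice in the automorphism group of a tree with all degrees at least 3, $\log c_{\le n}\asymp n\log n$. For torsion-free $\Gamma$ of rank $r$, their proof gives
$$(n!)^{(r-1)/2-o(1)}\le c_{\le n}\le (n!)^{2(r-1)+o(1)}.$$
Here $G$ must be assumed non-discrete, since otherwise $\Gamma\backslash G$ is finite.
* For an arithmetic lattice in $\mathrm{PGL}_2$ over a local field, $c_{\le n}\asymp n^2$.

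To my knowledge these are still the best results on $c_{\le n}$ in either setting. The later paper [BKS] studies a different function, which counts all commensurable subgroups.

### New results

We improve both theorems.

**Theorem 1.** Let $T$ be a locally finite tree without leaves such that $G=\operatorname{Aut}T$ is non-discrete. Let $\Gamma<G$ be a uniform lattice.

(a) There are a rational $\mu>0$, an algebraic $\lambda>0$ and $\theta<1$ such that
$$c_{\le n}=(n!)^{\mu}\lambda^n e^{O(n^\theta)} .$$
Moreover $\mu=\lim \log s_{\le n}/(n\log n)$. Both $\mu$ and $\lambda$ are given by the finite optimization problem (3).

(b) If $\Gamma$ is torsion-free of rank $r$, then $\mu=r-1$ and $\lambda\ge1$. There is $D\ge1$ such that
$$c_{\le n}\sim C\,n^{\alpha}(\log n)^{\beta}\lambda^n(n!)^{r-1},$$
where $C>0$, $\alpha\in\mathbb Q$ and $\beta\in\mathbb Z_{\ge0}$ depend only on the lattice and on $n \bmod D$.

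**Theorem 2.** For the free group $F_r$, $r\ge2$, acting on its standard Cayley tree,
$$c_{\le n}\sim c_n\sim \frac{K_r}{2^r r!}\,n(2\pi n)^{r/2}\left(\frac{(2r)!}{(2r)^r}\right)^{n}(n!)^{r-1},
\qquad K_r=\frac{(2r-1)^{(2r-1)^2/2}}{r^{r(r-1)}(4r-4)^{(r^2+(r-1)^2)/2}} .$$
For $r=2$ this is $\frac{81\sqrt3\,\pi}{512}\,n^2(3/2)^n\,n!$.

For the arithmetic result, let $\mathbf G$ be an absolutely simple adjoint group over a global field $k$. Let $S$ be a finite set of places containing the archimedean ones. Assume that the set $S_0\subset S$ of places where $\mathbf G$ is isotropic is nonempty. Let $G$ be an open subgroup of finite index in $\prod_{v\in S_0}\mathbf G(k_v)$.

Expand the sum of the positive absolute roots in simple roots as $2\rho=\sum\kappa_\alpha\alpha$. Put $\kappa=\min\kappa_\alpha$. Let $b$ be the number of Galois orbits (for the $*$-action) of simple roots with $\kappa_\alpha=\kappa$.

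**Theorem 3.** Every $S$-arithmetic lattice $\Gamma<G$ arising from $\mathbf G$ satisfies
$$c_{\le n}\asymp n^{1+1/\kappa}(\log n)^{b-1}.$$
If $k$ is a number field and $\Gamma$ is a congruence lattice, the ratio of the two sides tends to a positive limit.

The values of $\kappa$ are as follows.

| $A_l$ | $B_l\ (l\ge2)$ | $C_l\ (l\ge3)$ | $D_l\ (l\ge4)$ | $E_6$ | $E_7$ | $E_8$ | $F_4$ | $G_2$ |
|---|---|---|---|---|---|---|---|---|
| $l$ | $2l-1$ | $2l$ | $2l-2$ | 16 | 27 | 58 | 16 | 6 |

We have $b=3$ for ${}^1D_4$, and $b=2$ for ${}^1A_l$ $(l\ge2)$, $C_3$, ${}^2D_4$ and ${}^1E_6$. Otherwise $b=1$. Type $A_1$ recovers the quadratic growth of [ALN]. For $\mathrm{PGL}_m(\mathbb Z)$ with $m\ge3$ we get $c_{\le n}\sim Cn^{m/(m-1)}\log n$. For non-congruence lattices, and in positive characteristic, we obtain only the order of magnitude.

### Sources of the methods

Sections 2–3 build on the twin covers of [ALN, LMZ], on Schlage-Puchta's linear program for the subgroup growth of virtually free groups [SP], and on Bowen's weights and entropy for subshifts over free groups [Bo]. Section 5 resembles second-moment computations for random regular graphs [GJKW, FP]. Section 6 follows the analysis of height zeta functions in [STT, GMO], where the same exponents occur for the weight $2\rho$.

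### A reformulation

Let $\Gamma$ act on the right on $\mathcal X=\Gamma\backslash G$, and let $p_n$ be the number of points whose orbit has size $n$. The stabilizer of $\Gamma g$ is $\Gamma\cap\Gamma^g$. Since $\Gamma$ and $\Gamma^g$ have equal covolume, this subgroup has the same index in both. Hence $p_1=[N_G(\Gamma):\Gamma]$. Our upper bounds show that $p_1$ is finite, so
$$c_n=p_n/p_1 .$$

## 2. Finite orbits and a polytope

In Sections 2–4 we work under the hypotheses of Theorem 1. The tree $T$ is not a line, so subdividing its edges does not change $G$. We may therefore assume that there are no inversions. The group $\Gamma$ is finitely generated and virtually free, hence residually finite. A *cell* is a vertex or an edge.

### Local description of $\mathcal X$

Fix $R\ge1$ such that no nontrivial element of $\Gamma$ fixes a ball of radius $R$ pointwise. For a vertex $x$, let $B_x$ be the ball of radius $R+1$ about $x$. For an edge $e=xy$, let $B_e=B_x\cap B_y$.

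For a cell $z$, let $A_z$ be the finite set of restrictions $g|_{B_z}$, $g\in G$, modulo postcomposition by $\Gamma$. A point $\xi=\Gamma g$ has a *label* $\xi_z\in A_z$. An element $\gamma\in\Gamma$ maps $A_z$ to $A_{\gamma z}$ by precomposition with $\gamma^{-1}$.

**Lemma 4.** The map $\xi\mapsto(\xi_x)_x$ is a bijection from $\mathcal X$ onto the families of vertex labels for which the labels at the two ends of every edge $e$ have the same restriction in $A_e$.

*Proof.* Given such a family, choose a representative $f_{x_0}$ of one label and move outward from $x_0$. Across an edge $e=xy$, exactly one representative $f_y$ of the label at $y$ agrees with $f_x$ on $B_e$, because $f_x(B_e)$ contains a ball of radius $R$. This proves injectivity.

The maps $f_x$ agree on all overlaps, since each set $\{x:w\in B_x\}$ is connected. They define a covering $T\to T$, which is an automorphism with the given labels. ∎

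A *configuration* is a finite right $\Gamma$-set $\Omega$ with an equivariant map $\phi:\Omega\to\mathcal X$. It is *plain* if $\phi$ is constantly equal to the trivial coset $o$.

Identify each cell of $Y=\Gamma\backslash T$ with a chosen lift. A *$z$-set* is a finite $\Gamma_z$-set with an equivariant map to $A_z$. For each end $v$ of an edge $e$ of $Y$, fix an element of $\Gamma$ moving that end of the lifted edge to the lifted vertex. Restricting the action and the labels then turns a $v$-set into an $e$-set.

**Lemma 5.** The groupoid of configurations is equivalent to the groupoid of the following data: a $v$-set for each vertex $v$ of $Y$ and, for each edge $e$ of $Y$, a gluing isomorphism between the two $e$-sets obtained from its ends.

*Proof.* Since $T$ is simply connected, a $\Gamma$-set $\Omega$ is the same as an equivariant covering $\Omega\times T\to T$, with $\gamma(\omega,z)=(\omega\gamma^{-1},\gamma z)$. Give $(\omega,x)$ the label $\phi(\omega)_x$. By Lemma 4, the maps $\phi$ correspond to the equivariant vertex labellings that are compatible along edges. Such a labelled covering is freely specified by its fibres over representatives of the vertex orbits and its gluing isomorphisms over representatives of the edge orbits. ∎

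The graph $X(\Omega)=\Gamma\backslash(\Omega\times T)$ is connected exactly when $\Omega$ is transitive. Each of its cells over $z$ is a transitive $z$-set, whose isomorphism class we call its *type*.

### Counting configurations

Let $I$ be the finite set of all types, that is, of isomorphism classes of transitive $z$-sets for the cells $z$ of $Y$. Let type $i$ have cardinality $d_i$ and $a_i$ automorphisms. Put $\epsilon_i=1$ for edge types and $\epsilon_i=-1$ for vertex types.

A configuration has a vector $m\in\mathbb Z_{\ge0}^I$ of type multiplicities. At each end of each edge of $Y$, restriction expresses the edge multiplicities linearly in terms of the vertex multiplicities. These equations define a rational cone $\mathcal C\subset\mathbb R^I_{\ge0}$. They imply that $|m|=\sum_{i\text{ over }z}d_im_i$ is independent of $z$. Thus $P=\{x\in\mathcal C:|x|=1\}$ is a rational polytope. Fix $D\ge1$ such that $DP$ has integral vertices.

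Give each isomorphism class of configurations the *mass* $1/|\operatorname{Aut}\Omega|$. Let $H_n$ be the total mass in size $n$, and let $t_n$ be the mass of the transitive configurations of size $n$. By Lemma 5, dividing the number of gluings by the number of automorphisms of the vertex sets gives
$$H_n=\sum_{m\in\mathcal C\cap\mathbb Z^I,\ |m|=n}w(m),\qquad w(m)=\prod_i\bigl(m_i!\,a_i^{m_i}\bigr)^{\epsilon_i}.\tag{1}$$
Put $L(x)=\sum\epsilon_ix_i$ and $\Psi(x)=\sum\epsilon_ix_i\log(a_ix_i)$, with $0\log0=0$. Stirling's formula gives, uniformly for $x\in P$,
$$\log w(nx)=L(x)\log n!+n\Psi(x)+O(\log n).\tag{2}$$
Define
$$\mu=\max_PL,\qquad F=\{x\in P:L(x)=\mu\},\qquad \log\lambda=\max_F\Psi,\qquad M_n=(n!)^\mu\lambda^n.\tag{3}$$

Clearly $\mu$ is rational. The number $L(m)$ is the number of edges of $X(\Omega)$ minus its number of vertices. It is positive for the plain configuration $N\backslash\Gamma$ with $N$ torsion-free, so $\mu>0$.

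Call a type plain if its label is constantly $o_z$. By Lemma 4, the plain configurations correspond to the face $P^0$ of $P$ supported on plain types. Replacing all labels by $o_z$ gives a linear map $P\to P^0$ preserving $L$. So (3), applied to $P^0$, gives the same $\mu$ and a constant $\lambda_0\le\lambda$.

If $\Gamma$ is torsion-free of rank $r$, then all $a_i=d_i=1$. In that case $L=r-1$ on all of $P$, and $\lambda_0=1$.

**Lemma 6.** The number $\lambda$ is algebraic.

*Proof.* Let $F'$ be a face of $F$ whose relative interior contains a maximizer of $\Psi$ on $F$. Discard the coordinates that vanish on $F'$. Let $Z$ be the critical set of $\Psi$ on the relative interior of $F'$. Since $L$ is constant on $F'$, the set $Z$ is defined by the equations $\prod(a_ix_i)^{\epsilon_iu_i}=1$ for integral vectors $u$ parallel to $F'$.

Fix a rational point $y\in F'$. For $x\in Z$ the vector $x-y$ is parallel to $F'$, so $e^{\Psi(x)}=\prod(a_ix_i)^{\epsilon_iy_i}$. Hence $e^{\Psi(Z)}\subset\mathbb R$ is semialgebraic over $\mathbb Q$. By Sard's theorem it has measure zero. It is therefore a finite set of algebraic numbers, and it contains $\lambda$. ∎

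**Lemma 7.** For some $\theta\in(0,1)$ and $\ell(n)=n^\theta$,
$$H_n\le M_ne^{O(\ell(n))},\qquad \max_{j\le n}t_j\ge M_ne^{-O(\ell(n))}.$$
If $\Gamma$ is torsion-free, one can take $\ell(n)=\log n$. The same statements hold for plain configurations, with $\lambda_0$ in place of $\lambda$.

*Proof.* The sum (1) has $n^{O(1)}$ terms. If $F=P$, as in the torsion-free case, the upper bound is immediate from (2).

Otherwise write $x=(1-\delta)y+\delta y'$, where $y\in F$ and $y'$ is a convex combination of vertices outside $F$. Then $L(x)\le\mu-2c\delta$ and $\Psi(x)\le\log\lambda+C\delta\log(e/\delta)$, for constants $C>c>0$. Thus
$$\log\bigl(w(nx)/M_n\bigr)\le n\delta\bigl(C\log(e/\delta)-c\log n\bigr)+O(\log n).$$
The first term is nonpositive unless $\delta\le en^{-c/C}$. So it is at most $O(n^{1-c/C}\log n)$, which proves the upper bound.

For the lower bound we may assume $D\mid n$, at the cost of a factor $n^{O(1)}$. Write a maximizer of $\Psi$ on $F$ as a convex combination of vertices of $F$. Round the coefficients to multiples of $D/n$, keeping their sum equal to 1. Then (2) gives $H_n\ge M_nn^{-O(1)}$.

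Put $j_0=\lceil C_1\ell(n)/\log n\rceil$, which is less than $n/3$ for large $n$. A configuration with no orbit larger than $n-j_0$ is a disjoint union of two configurations of size at least $j_0$. The total mass of such configurations is at most
$$\sum_{j_0\le j\le n-j_0}H_jH_{n-j}\le M_ne^{O(\ell(n))}\binom n{j_0}^{-\mu}.$$
For large $C_1$ this is at most $H_n/2$. Hence $t_jH_{n-j}\ge H_n/(2n)$ for some $j>n-j_0$. For this $j$ we have $H_{n-j}\le e^{O(\ell(n))}$, which gives the lower bound.

The same proof applies to $P^0$. ∎

## 3. Proof of Theorem 1(a)

A pointed transitive configuration is the same as a pair $(\xi,\Delta)$, where $\xi\in\mathcal X$ and $\Delta\le\Gamma_\xi$ has finite index in $\Gamma$. Let $q_{n,k}$ count the pairs with $[\Gamma:\Delta]=n$ and $[\Gamma_\xi:\Delta]=k$. Here $k$ is the size of the nonempty fibres of $\phi$. Automorphisms of a transitive configuration act freely on it, so
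$$nt_n=\sum_{k\mid n}q_{n,k},\qquad q_{n,1}=p_n.\tag{4}$$
For plain configurations the corresponding total is $s_n$. Lemma 7 therefore gives
$$p_{\le n}\le M_ne^{O(\ell(n))},\qquad s_{\le n}=(n!)^\mu\lambda_0^ne^{O(\ell(n))}.$$
It remains to prove
$$p_{\le n}\ge M_ne^{-O(\ell(n))}.\tag{5}$$

Let $\Gamma$ have $h$ generators. A subgroup of index $j/k$ is generated by $hj/k$ elements, so it has at most $(k!)^{hj/k}\le k^{hj}$ subgroups of index $k$. Fix $0<\eta<\min(1,\mu/(4h))$. Then
$$\sum_{j\le n}\ \sum_{2\le k\le n^\eta}q_{j,k}\le n^2\,p_{\le n/2}\,n^{\eta hn}\le(n!)^{3\mu/4}e^{O(n)},\tag{6}$$
while
$$\sum_{j\le n}\ \sum_{k>n^\eta}q_{j,k}\le p_{\le n^{1-\eta}}\,s_{\le n}=(n!)^\mu\lambda_0^ne^{o(n)}.$$
If $\lambda>\lambda_0$, both sums are exponentially small compared with $M_n$. In that case (5) follows from (4) and Lemma 7.

To treat the case $\lambda=\lambda_0$, we insert a bounded defect into plain configurations.

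### Swaps

Take two edges of $X(\Omega)$ of the same type. They are isomorphic orbits in an $e$-set. Precompose the gluing isomorphism of Lemma 5 with an involutive automorphism that exchanges these two orbits and fixes everything else. We call this a *swap*.

A swap preserves the multiplicity vector, exchanges the terminal vertices of the two edges, and is undone by a swap. Suppose the configuration has two components, with one of the edges in each. If at least one of the edges is nonseparating, the result is transitive.

**Lemma 8.** Every plain edge type $i$ occurs in some transitive configuration $W_i$ that is not plain.

*Proof.* The type is given by an edge $e$ and a subgroup $E\le\Gamma_e$.

We first find an edge $e'$ with $\Gamma_e\cap\Gamma_{e'}=1$. The *shadow* of a vertex $y$ is the set of vertices whose geodesic to $e$ passes through $y$. Since $T$ has no leaves, every shadow contains a ball of radius $R$. So a nontrivial element of $\Gamma_e$ moves some vertex $y'$ of any given shadow. It then moves every vertex in the shadow of $y'$. Treating the finitely many nontrivial elements of $\Gamma_e$ in turn, we obtain a shadow in which any edge will serve as $e'$.

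Choose a normal subgroup $N$ of finite index in $\Gamma$ that meets the finite set $\Gamma_e\Gamma_{e'}$ only in 1. Then $EN\cap\Gamma_e=E$ and $EN\cap\Gamma_{e'}=1$. In the plain configuration $W=EN\backslash\Gamma$, the image of $e$ has type $i$. The image of $e'$ has trivial stabilizer and label $o_{e'}$.

Liu [Li] proved that the commensurizer of a uniform tree lattice is dense in $\operatorname{Aut}T$. As $G$ is non-discrete, the commensurizer contains some $g\ne1$ fixing $B_{e'}$ pointwise. By the choice of $R$, $g\notin\Gamma$. Take a torsion-free subgroup $N'\le\Gamma\cap\Gamma^g$ of finite index, and put $W'=N'\backslash\Gamma$ with $\phi(N'\gamma)=\Gamma g\gamma$. This configuration is not plain. The image of $e'$ in it again has trivial stabilizer and label $o_{e'}$.

We may assume that this edge is nonseparating in $N'\backslash T$. Indeed, if it separates, both sides contain cycles because there are no leaves. We then pass to a double cover that is connected over both sides.

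Swapping the two images of $e'$ in $W\sqcup W'$ gives $W_i$. ∎

Let $K=\max_i|W_i|$. There are at least $s_{\le n-K}/n$ isomorphism classes of transitive plain configurations of size at most $n-K$. Those for which $X(\Omega)$ is a tree have $L(m)=-1$, so by (2) there are only $e^{O(n)}$ of them.

In each remaining $\Omega$, choose a nonseparating edge, say of type $i$, and swap it with an edge of that type in $W_i$. The result $\Omega'$ is transitive and has size at most $n$. Each $\Omega'$ arises from $O(n^2)$ classes $\Omega$, because $\Omega$ is recovered by making one swap and taking the plain component.

For some vertex $v$, the set $\{\omega\in\Omega':\phi(\omega)_v\ne o_v\}$ has between 1 and $K$ elements, since its size is the same as in $W_i$. This set is a union of fibres of $\phi$, so the fibres have size $k\le K$. Discarding the cases $2\le k\le K$ by (6), we obtain, for some $c>0$,
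$$p_{\le n}\ge c\,n^{-3}s_{\le n-K}-(n!)^{3\mu/4}e^{O(n)}.$$
This proves (5) when $\lambda=\lambda_0$. With Lemma 6, Theorem 1(a) follows. ∎

## 4. Proof of Theorem 1(b)

Now $\mu=r-1\ge1$ and $\ell(n)=\log n$.

Call a sequence *expandable* if, for every $A$, it is $O(n^{-A})$ plus a finite linear combination of terms
$$\zeta^nn^\alpha(\log n)^\beta,\qquad \zeta^D=1,\quad \alpha\in\mathbb Q,\quad \beta\in\mathbb Z_{\ge0}.$$
This class is closed under linear combinations, shifts, and multiplication by rational functions of $n$. For fixed $i$, the ratio $M_{n-i}/M_n$ is a rational function of order $n^{-\mu i}$. Below, exponents called $C$ are independent of the auxiliary integer $J$.

**Step 1: $v_n=H_n/M_n$ is expandable.**

We use [Ga, Theorem 1], which rests on the André–Chudnovsky–Katz theory of G-functions. Let $A_j(n,\mathbf k)$ be integral linear forms and $\varepsilon_j=\pm1$, with $\sum\varepsilon_jA_j=0$. Suppose that for each $n$ only finitely many integer vectors $\mathbf k$ make all the $A_j$ nonnegative. Then the sum of $\prod_j(A_j(n,\mathbf k)!)^{\varepsilon_j}$ over these $\mathbf k$ has a full asymptotic expansion. The expansion is a finite sum of terms $\zeta^nn^\alpha(\log n)^\beta$, each multiplied by a formal power series in $1/n$, with $\zeta$ algebraic, $\alpha\in\mathbb Q$ and $\beta\in\mathbb Z_{\ge0}$.

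Let $m^0$ be the vector of the plain one-point configuration. The integral solutions of the linear equations of $\mathcal C$ are $m=nm^0+\sum k_ju_j$, where the $u_j$ form a basis of the integral solutions with $|u|=0$. On these solutions $\sum\epsilon_im_i=(r-1)n$ identically. So by (1) the theorem applies to $H_n/(n!)^{r-1}$. Since $v_n\le n^{O(1)}$, we get an expansion of $v_n$ with all $|\zeta|=1$.

We must show that $\zeta^D=1$. Put $\nabla v_n=v_{n+D}-v_n$. It suffices to prove that
$$\nabla^Jv_n=O_J(n^{C-J/2})\quad\text{for every }J.\tag{7}$$
Indeed, such expansions are unique, and if $\zeta^D\ne1$ then $\nabla^J$ multiplies the leading term belonging to $\zeta$ by $(\zeta^D-1)^J\neq0$. For large $J$ this contradicts (7).

Extend $f(m)=w(m)/M_{|m|}$ to non-integral arguments using the gamma function. Formula (2) remains valid for real arguments, so $f(m)\le|m|^{C}$ for $m\in\mathcal C$ with $|m|\ge2$.

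For each vertex $u$ of $DP$, let $O_u=\{x\in P:x_i>0\text{ whenever }u_i>0\}$. These sets form an open cover of $P$. Take a smooth partition of unity $(\psi_u)$ subordinate to it, and put $f_u(m)=\psi_u(m/|m|)f(m)$. On the support of $f_u$ we have $m_i\gg|m|$ whenever $u_i>0$. For large $n$, subtracting up to $J$ copies of $u$ from a point of this support therefore stays in $\mathcal C$. Hence
$$\nabla^Jv_n=\sum_u\ \sum_{m\in\mathcal C\cap\mathbb Z^I,\ |m|=n}\ \sum_{l=0}^J(-1)^{J-l}\binom Jl f_u(m+lu).$$
Only those $m$ with $m_i\gg n$ on the support of $u$ contribute.

For such $m$, the function $\tau\mapsto f(m+\tau u)$ is holomorphic on $|\tau|\le\sqrt n$. It is $O(n^C)$ there, because $m+(\operatorname{Re}\tau)u\in\mathcal C$ and $|(x+iy)!|\asymp x!$ when $y^2=O(x)$. By Cauchy's estimates its $l$-th derivative on $[0,J]$ is $O(n^{C-l/2})$. The $l$-th derivative of the cutoff factor is $O(n^{-l})$. So each innermost sum is $O_J(n^{C-J/2})$. There are polynomially many $m$, and (7) follows.

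**Step 2: $t_n/M_n$ is expandable.**

The exponential formula $\sum H_nz^n=\exp\sum t_nz^n$ gives
$$t_n=H_n-\sum_{j=1}^{n-1}\frac jn\,t_jH_{n-j}.$$
Divide by $M_n$. The terms with $J\le j\le n-J$ total $O_J(n^{C-\mu J})$, by Lemma 7. The terms with $j<J$ are expandable. A term with $j=n-i$, $1\le i<J$, equals $t_{n-i}/M_{n-i}$ times a rational function that is $O(1/n)$.

Thus an expansion of $t_n/M_n$ with error $O(n^{-A})$ yields one with error $O(n^{-A-1})$. The bound $t_n/M_n=O(n^C)$ starts the induction.

**Step 3: conclusion.**

Let $n=ik$ with $i,k\ge2$. A subgroup of index $i$ is free of rank $1+\mu i$, so it has at most $k(k!)^{\mu i}$ subgroups of index $k$. Since $\lambda\ge1$,
$$q_{n,k}\le p_i\,k(k!)^{\mu i}\le n^CM_n\left(\frac{i!\,(k!)^i}{n!}\right)^{\mu}.$$
Moreover
$$\frac{n!}{i!\,(k!)^i}=\prod_{j=1}^i\binom{jk-1}{k-1}\ge2^{(i-1)(k-1)}\ge2^{n/4}.$$
Since $q_{n,n}=p_1s_n$, formula (4) gives, for some $c>0$,
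$$p_n=nt_n-p_1s_n+O(M_ne^{-cn}).\tag{8}$$

The plain configurations of size $n$ have mass exactly $(n!)^{r-1}$. Applied to them, Step 2 shows that $s_n/(n!)^{r-1}$ is expandable. So $s_n/M_n$ is expandable too, since it is either the same sequence or exponentially small. By (8), $p_n/M_n$ is expandable. Hence so is
$$\frac{p_{\le n}}{M_n}=\sum_{0\le i<J}\frac{p_{n-i}}{M_n}+O_J(n^{C-\mu J}).$$
By (5), this sequence is at least $n^{-O(1)}$ for all large $n$. Its expansion is therefore nonzero on every residue class modulo $D$. The leading term on each class gives Theorem 1(b). ∎

## 5. Proof of Theorem 2

Let $\mathcal A$ be the set of the $d=2r$ generators and their inverses. An automorphism $g$ of the Cayley tree defines permutations $\sigma_x$ of $\mathcal A$ by $g(xa)=g(x)\sigma_x(a)$. This identifies $\mathcal X$ with the families $(\sigma_x)$ satisfying $\sigma_{xa}(a^{-1})=\sigma_x(a)^{-1}$. The fixed points are the constant families, so $p_1=2^rr!$.

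It follows that $n!H_n$ counts the actions of $F_r$ on $\{1,\dots,n\}$ together with permutations $\sigma_1,\dots,\sigma_n$ of $\mathcal A$ satisfying $\sigma_{ja}(a^{-1})=\sigma_j(a)^{-1}$.

Given the $\sigma_j$, let $N$ be the sum of their permutation matrices, so that $N_{ab}=\#\{j:\sigma_j(a)=b\}$. A compatible action exists only if $N$ is *balanced*, meaning $N_{ab}=N_{a^{-1}b^{-1}}$ for all $a,b$. In that case there are exactly $\prod_{a,b}\sqrt{N_{ab}!}$ compatible actions. Hence
$$n!H_n=\sum_{N\text{ balanced}}\Phi(N),\qquad \Phi(N)=(d!)^n\Pr(N)\prod_{a,b}\sqrt{N_{ab}!},$$
where $\Pr$ is the law of a sum of $n$ independent uniform permutation matrices.

**The central terms.** Let $V$ be the space of $d\times d$ matrices with zero row and column sums, with the Frobenius norm. Differences of permutation matrices generate the lattice of integer points of $V$. This lattice is $A_{d-1}\otimes A_{d-1}$ and has covolume $d^{d-1}$. By Schur orthogonality, a uniform permutation matrix has covariance $(d-1)^{-1}\mathrm{Id}$ on $V$.

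Write $N_{ab}=n/d+\sqrt n\,y_{ab}$ with $y\in V$. Uniformly for bounded $y$, the local limit theorem and Stirling's formula give
$$\Pr(N)\sim d^{d-1}\Bigl(\frac{d-1}{2\pi n}\Bigr)^{(d-1)^2/2}e^{-(d-1)\|y\|^2/2},$$
$$\prod\sqrt{N_{ab}!}\sim\Bigl(\frac{2\pi n}d\Bigr)^{r^2}\Bigl(\frac n{de}\Bigr)^{rn}e^{d\|y\|^2/4}.$$
With $\lambda_*=d!/d^r$, this yields
$$\Phi(N)\sim\lambda_*^n(n/e)^{rn}(2\pi n)^{r^2-(d-1)^2/2}\,d^{-(r-1)^2}(d-1)^{(d-1)^2/2}\,e^{-(r-1)\|y\|^2/2}.\tag{9}$$

**Domination.** Let $x=N/n$, a doubly stochastic matrix, and let $\sqrt x$ be its entrywise square root. Let $\Pr_x$ be the law of the sum when each $\sigma$ has probability proportional to $\prod_a\sqrt{x_{a,\sigma(a)}}$. Stirling's formula gives
$$\Phi(N)\ll n^{r^2}(n/e)^{rn}(\operatorname{per}\sqrt x)^n\,\Pr\nolimits_x(N).$$

By [CLL, Theorem 1.1], a $d\times d$ matrix whose columns are Euclidean unit vectors has permanent at most $d!/d^{d/2}=\lambda_*$ in absolute value. For $d>2$, equality forces every column to have entries of constant modulus. So the terms with $x$ outside any fixed neighbourhood of the constant matrix are exponentially negligible.

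Near the constant matrix, write $x_{ab}=(1+h_{ab})/d$ with $h\in V$. The covariance above gives
$$\frac{\operatorname{per}\sqrt x}{\lambda_*}=1-\Bigl(\frac1{4d}-\frac1{8(d-1)}\Bigr)\|h\|^2+O(\|h\|^3),$$
and the bracket is positive. In this neighbourhood every permutation has probability bounded below, so Fourier inversion gives $\Pr_x(N)\ll n^{-(d-1)^2/2}$ uniformly. Thus $\Phi(N)$ is at most a constant times the right side of (9), with the Gaussian factor replaced by $e^{-c\|y\|^2}$. By dominated convergence, we may sum (9) as a Riemann sum.

**Summation.** The balanced matrices in $V$ have the block form $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$, where $A+B$ has zero row and column sums. They form a space of dimension $f=r^2+(r-1)^2$, and $(A+B,A-B)$ are isometric coordinates on it. Its integer points are given by $A+B\in A_{r-1}\otimes A_{r-1}$ and $A-B\equiv A+B \pmod 2$. They form a lattice of covolume $r^{r-1}2^{r^2}$.

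The balanced integer matrices with all row and column sums $n$ form a translate of this lattice, namely the one containing $n\,\mathrm{Id}$. Hence
$$\sum_Ne^{-(r-1)\|y\|^2/2}\sim r^{1-r}2^{-r^2}\Bigl(\frac{2\pi n}{r-1}\Bigr)^{f/2}.$$
Combining this with (9) gives $n!H_n\sim K_r\lambda_*^n(n/e)^{rn}(2\pi n)^r$, that is,
$$H_n\sim K_r(2\pi n)^{r/2}\lambda_*^n(n!)^{r-1}.$$
By Lemma 7, $\lambda=\lambda_*>1$. The asymptotic formula also gives
$$0\le H_n-t_n\le\sum_{0<j<n}H_jH_{n-j}=O(H_n/n).$$
Since $s_n\le n(n!)^{r-1}$, formula (8) yields $p_n\sim nH_n$, and then $p_{\le n}\sim p_n$. Dividing by $p_1$ proves Theorem 2. ∎

## 6. Proof of Theorem 3

Put $a=1+1/\kappa$. Let $\pi:\tilde{\mathbf G}\to\mathbf G$ be the simply connected cover, and let $\mathbb A$ be the ring of adeles outside $S$. We use the following standard facts; see [Mar, PR].

* $G$ contains $\pi\tilde{\mathbf G}(k_v)$ for each $v\in S_0$.
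* The commensurizer of $\Gamma$ is $\Lambda=G\cap\mathbf G(k)$.
* Strong approximation: $\tilde{\mathbf G}(k)$ is dense in $\tilde{\mathbf G}(\mathbb A)$.
* For every compact open subgroup $U$, the set $U\backslash\mathbf G(\mathbb A)/\mathbf G(k)$ is finite.

A congruence lattice is one of the form $\Lambda\cap U$ for such a $U$.

If $\Gamma'\le\Gamma$ has index $t$, the map $\Gamma'\backslash\Lambda\to\Gamma\backslash\Lambda$ is $t$-to-one and changes orbit sizes by a factor of at most $t$. So the claimed order of magnitude is a commensurability invariant. We may therefore assume that $\Gamma=\Lambda\cap U$.

### Step 1: passage to the adeles

The closure $\bar\Lambda\subset\mathbf G(\mathbb A)$ contains $\pi\tilde{\mathbf G}(\mathbb A)$, and hence all commutators. So $\bar\Lambda$ and $U\Lambda=U\bar\Lambda$ are normal subgroups, and $A=\mathbf G(\mathbb A)/U\Lambda$ is a finite abelian group. Also $\bar\Gamma=U\cap\bar\Lambda$ and $\Gamma\backslash\Lambda=U\backslash U\Lambda$.

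Let $d(g)$ be the size of the $\bar\Gamma$-orbit of $Ug$. Then $p_n$ counts the cosets $Ug\subset U\Lambda$ with $d(g)=n$. Let $N^*(x)$ count all cosets $Ug\subset\mathbf G(\mathbb A)$ with $d(g)\le x$.

Every element of $\mathbf G(\mathbb A)$ commensurates $\bar\Gamma$, so a fixed right translation changes $d$ by a bounded factor. Translating by representatives of $A$ gives
$$p_{\le x}\le N^*(x)\le|A|\,p_{\le Cx}.\tag{10}$$

### Step 2: factorization

Let $\mathbf G^*$ be the quasi-split inner form of $\mathbf G$, and let $\mathbf T$ be a maximal $k$-torus in a Borel $k$-subgroup of $\mathbf G^*$. The simple roots form a basis of the character group of $\mathbf T$. Hence $\mathbf T=\prod_OR_{k_O/k}\mathbb G_m$, where $O$ runs over the Galois orbits of simple roots and $k_O$ is the field of definition of a root in $O$. Let $\kappa_O$ be the value of $\kappa_\alpha$ on $O$.

Choose a large finite set $\Sigma$ of places outside $S$, and call the places outside $S\cup\Sigma$ *good*. We may arrange that $U=U_\Sigma\times\prod_{v\text{ good}}K_v$. We may also arrange that, at each good place, an isomorphism in the inner class identifies $\mathbf G$ with the unramified group $\mathbf G^*$, and $K_v$ with the hyperspecial subgroup $\mathbf G^*(\mathcal O_v)$.

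At a good place, with residue field $\mathbb F_v$ of size $q_v$, the double cosets of $K_v$ are represented by the elements $\nu_v(\varpi_v)$. Here $\varpi_v$ is a uniformizer and $\nu_v$ runs over the dominant $k_v$-cocharacters of $\mathbf T$. By Macdonald's formula [Mac], such a double coset contains
$$d_v(\nu_v)=q_v^{\langle2\rho,\nu_v\rangle}\,\frac{|(\mathbf G/\mathbf P_{\nu_v})(\mathbb F_v)|}{q_v^{\dim\mathbf G/\mathbf P_{\nu_v}}}$$
single cosets, where $\mathbf P_{\nu_v}$ is the associated parabolic subgroup. By the Bruhat decomposition, there is a constant $C$ independent of $v$ such that
$$1\le d_v(\nu_v)\,q_v^{-\langle2\rho,\nu_v\rangle}\le1+C/q_v.\tag{11}$$

Lang's theorem gives $K_v=\mathbf T(\mathcal O_v)\,\pi\tilde{\mathbf G}(\mathcal O_v)$, and $\mathbf T(\mathcal O_v)$ fixes the coset $K_v\nu_v(\varpi_v)$. So $\pi\tilde{\mathbf G}(\mathcal O_v)$, which lies in $\bar\Gamma$, is transitive on the single cosets in each double coset. Therefore
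$$d(g)=d_\Sigma(g_\Sigma)\prod_{v\text{ good}}d_v(\nu_v),\tag{12}$$
where $g_v\in K_v\nu_v(\varpi_v)K_v$, and $d_\Sigma$ is the orbit size in $U_\Sigma\backslash G_\Sigma$ with $G_\Sigma=\prod_{v\in\Sigma}\mathbf G(k_v)$.

We claim that
$$\sum_{y\in U_\Sigma\backslash G_\Sigma}d_\Sigma(y)^{-\sigma}<\infty\qquad(\sigma>1).\tag{13}$$
The Cartan decomposition gives $G_\Sigma=\bigcup_\nu Ez_\nu E$. Here $E$ is compact, and $\nu$ runs over tuples of dominant cocharacters of maximal split tori. The piece indexed by $\nu$ meets $O(\delta_\nu)$ cosets of $U_\Sigma$, where $\delta_\nu=\prod_{v\in\Sigma}q_v^{\langle2\rho,\nu_v\rangle}$. The map $u\mapsto z_\nu^{-1}uz_\nu$ multiplies Haar measure by $\delta_\nu^{-1}$ on the unipotent radical $N$ of a suitable minimal parabolic subgroup of $G_\Sigma$.

Since $N$ lies in the image of $\pi$, a small compact open subgroup $N_0\le N$ satisfies $w^{-1}N_0w\subset\bar\Gamma$ for all $w\in E$. For $g\in Ez_\nu E$ it follows that
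$$d_\Sigma(g)\ge\frac{\operatorname{vol}N_0}{\operatorname{vol}\bigl(z_\nu^{-1}(N\cap E^{-1}U_\Sigma E)z_\nu\bigr)}\gg\delta_\nu .$$
As $\sum_\nu\delta_\nu^{1-\sigma}$ converges, (13) follows.

### Step 3: the order of magnitude

The finitely supported families $\nu=(\nu_v)_{v\text{ good}}$ correspond to tuples $(\mathfrak a_O)$ of effective divisors of the fields $k_O$, supported above good places. Under this correspondence
$$Q(\nu):=\prod_vq_v^{\langle2\rho,\nu_v\rangle}=\prod_O(\mathrm N\mathfrak a_O)^{\kappa_O}.$$
Each $k_O$ has $\asymp x$ such divisors of norm at most $x$. Partial summation therefore gives
$$B(x):=\#\{\nu:Q(\nu)\le x\}\asymp x^{1/\kappa}(\log2x)^{b-1}\qquad(x\ge1).$$

Put $d(\nu)=\prod d_v(\nu_v)$ and $N'(x)=\sum_{d(\nu)\le x}d(\nu)$. By (11), $N'(x)\le xB(x)$.

For the lower bound, note that $O(B(x/q_v^\kappa))=O(B(x)/q_v)$ of the families with $Q(\nu)\le x$ have $\nu_v\ne0$. By (11), the mean of the nonnegative quantity $\log(d(\nu)/Q(\nu))$ over the families with $Q(\nu)\le x$ is $O(\sum_vq_v^{-2})=O(1)$. So at least half of them have $d(\nu)\le C'x$. For a small fixed $\varepsilon>0$, at most a quarter have $Q(\nu)\le\varepsilon x$. Thus $N'(C'x)\ge\varepsilon xB(x)/4$.

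It follows that $N'(x)\asymp x^a(\log2x)^{b-1}$. By (12),
$$N^*(x)=\sum_{y\in U_\Sigma\backslash G_\Sigma}N'\bigl(x/d_\Sigma(y)\bigr),$$
and by (13) this has the same order. Now (10) proves the first assertion of Theorem 3.

### Step 4: the limit

Let $k$ be a number field. For $\operatorname{Re}s>a$, orthogonality of characters and (12) give
$$Z(s):=\sum_np_nn^{-s}=\frac1{|A|}\sum_{\chi\in\hat A}Z_\Sigma(s,\chi)\prod_{v\text{ good}}\ \sum_{\nu_v}\chi(\nu_v(\varpi_v))\,d_v(\nu_v)^{1-s}.$$
Here $Z_\Sigma(s,\chi)=\sum_y\chi(y)d_\Sigma(y)^{-s}$ is holomorphic for $\operatorname{Re}s>1$, by (13).

Restricting $\chi$ to $\bigoplus_{v\text{ good}}\mathbf T(k_v)/\mathbf T(\mathcal O_v)$ gives characters $\chi_O$ of the groups of ideals of $k_O$ prime to $S\cup\Sigma$. We check that these are ray class characters.

Let $t\in\mathbf T(k)=\prod k_O^\times$ lift to the simply connected cover at every place of $S\cup\Sigma$. This holds for all totally positive $t$ that are congruent to 1 modulo a suitable modulus. Inner forms have the same centre, so the coboundary of $t$ is a class in $H^1(k,\ker\pi)$. It is trivial at the archimedean places.

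The Hasse principle says that $H^1(k,\tilde{\mathbf G})\to\prod_{v\mid\infty}H^1(k_v,\tilde{\mathbf G})$ is injective [PR, Chapter 6]. Hence our class is also the coboundary of some $g\in\mathbf G(k)$. This $g$ lies in $\pi\tilde{\mathbf G}(k_v)$ for $v\in S\cup\Sigma$, and in particular $g\in\Lambda$. At each good place it differs from $t$ by an element of $\pi\tilde{\mathbf G}(k_v)$. So $\prod_{v\text{ good}}\chi_v(t)=\chi(g)=1$, as required.

If we replace $d_v(\nu_v)$ by $q_v^{\langle2\rho,\nu_v\rangle}$, the product over good places becomes the product of partial Hecke $L$-functions
$$\prod_OL^{S\cup\Sigma}\bigl(\kappa_O(s-1),\chi_O\bigr).$$
By (11), this replacement changes the factor at $v$ by $O(q_v^{-1-\kappa(\operatorname{Re}s-1)})$, locally uniformly on $\operatorname{Re}s>1$. These errors are summable over $v$. So the original product equals the product of $L$-functions times a function holomorphic on $\operatorname{Re}s>1$.

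Thus $Z(s)$ is meromorphic on $\operatorname{Re}s>1$, with poles only among the points $1+1/\kappa_O$. Its abscissa of convergence is $a$ by Step 3. By Landau's theorem it has a pole at $a$, say of order $b'$.

Delange's theorem [De] applies to a Dirichlet series with nonnegative coefficients that converges for $\operatorname{Re}s>a>0$ and whose only singularity on $\operatorname{Re}s=a$ is a pole of order $b'$ at $a$. It gives $p_{\le n}\sim Cn^a(\log n)^{b'-1}$ with $C>0$. Step 3 forces $b'=b$, which completes the proof. ∎

## References

[ALN] N. Avni, S. Lim, E. Nevo, *On commensurator growth*, Israel J. Math. 188 (2012); arXiv:0911.1296.

[BKS] K. Bou-Rabee, T. Kaletha, D. Studenmund, *Commensurability growths of algebraic groups*, arXiv:1809.10332.

[Bo] L. Bowen, *Free groups in lattices*, Geom. Topol. 13 (2009); *The ergodic theory of free group actions: entropy and the f-invariant*, Groups Geom. Dyn. 4 (2010).

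[CLL] E. Carlen, E. H. Lieb, M. Loss, *An inequality of Hadamard type for permanents*, Methods Appl. Anal. 13 (2006); arXiv:math/0508096.

[De] H. Delange, *Généralisation du théorème de Ikehara*, Ann. Sci. École Norm. Sup. 71 (1954).

[FP] A. Frieze, X. Pérez-Giménez, *Contiguity of unions of perfect matchings and random regular uniform hypergraphs*, arXiv:2611.16160.

[Ga] S. Garoufalidis, *G-functions and multisum versus holonomic sequences*, Adv. Math. 220 (2009); arXiv:0708.4354.

[GJKW] C. Greenhill, S. Janson, J. H. Kim, N. Wormald, *Permutation pseudographs and contiguity*, Combin. Probab. Comput. 11 (2002).

[GMO] A. Gorodnik, F. Maucourant, H. Oh, *Manin's and Peyre's conjectures on rational points and adelic mixing*, Ann. Sci. École Norm. Sup. 41 (2008).

[Li] Y. Liu, *Density of the commensurability groups of uniform tree lattices*, J. Algebra 165 (1994).

[LMZ] A. Lubotzky, S. Mozes, R. Zimmer, *Superrigidity for the commensurability group of tree lattices*, Comment. Math. Helv. 69 (1994).

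[Mac] I. G. Macdonald, *Spherical Functions on a Group of p-adic Type*, Ramanujan Institute, 1971.

[Mar] G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.

[PR] V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.

[SP] J.-C. Schlage-Puchta, *The subgroup growth spectrum of virtually free groups*, Israel J. Math. 177 (2010); arXiv:1105.1297.

[STT] J. Shalika, R. Takloo-Bighash, Y. Tschinkel, *Rational points on compactifications of semi-simple groups*, J. Amer. Math. Soc. 20 (2007).
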